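\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\title[Cauchy--Schwarz and densities of distance avoiding sets]
{Plancherel's formula, the Cauchy--Schwarz inequality, and densities of distance avoiding sets in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B10, 52C10, 52C17}
\keywords{Distance avoiding sets, linear programming bound, Plancherel's formula}

\newcommand{\defi}[1]{\textit{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\odelta}{\overline{\delta}}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\begin{abstract}
We give a short proof of the linear programming bound of Oliveira and
Vallentin for the density of a measurable set in $\R^n$ with finitely
many forbidden distances. It consists of one application of the
Cauchy--Schwarz inequality in frequency space, with the function from
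the linear program as the weight. It needs no periodic sets, no
boundary estimates, and no duality. The same argument handles extra
inequalities, infinitely many distances, and windows of any shape.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Fix a dimension $n \geq 1$ and positive numbers $d_1$, \dots,~$d_N$. A
set $A \subseteq \R^n$ \defi{avoids} these distances if
$\|x-y\| \notin \{d_1,\ldots,d_N\}$ whenever $x,y \in A$. When $A$ is
Lebesgue measurable, its size is measured by the \defi{upper density}
\begin{equation}
\label{eq:density}
\odelta(A) = \limsup_{T\to\infty} \frac{\vol(A\cap[-T,T]^n)}{(2T)^n}.
\end{equation}
Oliveira and Vallentin~\cite[Theorem~1.1]{OV} bounded this density in
terms of the normalized Bessel function
\[
\Omega_n(t) = \Gamma(n/2)\,(2/t)^{(n-2)/2} J_{(n-2)/2}(t)
\quad (t>0), \qquad \Omega_n(0)=1.
\]
Our purpose is to give a simpler proof of their theorem.

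\begin{theorem}
\label{th:main}
Let $z_0$, \dots,~$z_N$ be real numbers such that the function
\[
z(t) = z_0 + z_1\Omega_n(td_1) + \cdots + z_N\Omega_n(td_N)
\]
is nonnegative on $[0,\infty)$ and $z(0) = z_0+\cdots+z_N \geq 1$.
Then $\odelta(A) \leq z_0$ for every measurable set $A \subseteq \R^n$
avoiding $d_1$, \dots,~$d_N$.
\end{theorem}

The proof is in Section~\ref{sec:main}. Its idea is to divide
by~$z$. The forbidden distances determine the Fourier integral of the
set with weight~$z$. We pair this with the Fourier integral of the
surrounding cube with weight~$1/z$, which does not involve the set and
has an evident limit. Sections~\ref{sec:one} and~\ref{sec:many} record
two extensions and are not needed for Theorem~\ref{th:main}.

The earlier proofs known to us take one of two routes. The original
one cuts a margin off a large cube and repeats the rest of the set
periodically. It then expands the autocorrelation function in a
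Fourier series, extracts a feasible solution of an infinite linear
program, and applies weak duality. Bachoc, Passuello, and
Thiery~\cite{BPT} merge the last steps into one chain of inequalities
but keep the reduction to periodic sets. DeCorte, Oliveira, and
Vallentin~\cite{DOV} likewise pass through tori, as does
Davies~\cite{Dav} for the lattice analogue. The second route is that
of Bachoc, DeCorte, Oliveira, and Vallentin~\cite{BDOV}. They prove a
Hoffman bound for operators, with an error term that measures how far
the constant function is from being an eigenfunction, and apply it to
a convolution operator restricted to growing regions. On both routes
the problem is first replaced by one on a space of finite measure, and
the effect of the boundary has to be controlled. Here there is no such
replacement. In its place we increase $z_0$ by~$\varepsilon$ and use
dominated convergence once.

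Theorem~\ref{th:main} belongs to the line of bounds that begins with
Delsarte~\cite{Del} and includes the sphere packing bound of Cohn and
Elkies~\cite{CE}, for which Cohn and Zhao~\cite{CZ} gave a proof
without periodic packings. Two ingredients of our argument are
borrowed. Shrinking the set into a fixed region and counting distances
by Plancherel's formula is the method of Bourgain~\cite{Bou}; see also
Kolountzakis~\cite{Kol}, whose estimate for the low frequencies loses
a factor depending on~$n$. The reciprocal weight, which loses no such
factor, has a known counterpart for finite graphs: if a positive
definite matrix $M$ has unit diagonal and vanishes on pairs of
distinct nonadjacent vertices, then the independence number is at most
$\mathbf{1}^{\mathsf T}M^{-1}\mathbf{1}$. This is a form of the bound
of Lov\'asz~\cite{Lov}; see Luz and Schrijver~\cite{LS} and
Zhou~\cite{Zho}. What we add is the observation that $M$ can be
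inverted on all of $\R^n$ rather than on the cube, so that its inverse
is just division by~$z$. We know of no earlier proof of
Theorem~\ref{th:main} along these lines.

\section{Proof of the main theorem}
\label{sec:main}

We use two classical formulas; both are in Stein and
Weiss~\cite[Chapters~I and~IV]{SW}. Write
$\widehat f(u) = (2\pi)^{-n/2}\int f(x)e^{-iu\cdot x}\,dx$, where an
integral without a domain is taken over~$\R^n$. If $E$ and $F$ are
measurable sets of finite volume and $y \in \R^n$, then
\defi{Plancherel's formula} for the characteristic functions $1_{E-y}$
and $1_F$ reads
\begin{equation}
\label{eq:plancherel}
\vol((E-y)\cap F)
= \int \widehat{1_E}(u)\,\overline{\widehat{1_F}(u)}\,e^{iu\cdot y}\,du.
\end{equation}
If $\sigma$ is the uniform probability measure on the unit sphere and
$r \geq 0$, then
\begin{equation}
\label{eq:sphere}
\int_{S^{n-1}} e^{iru\cdot\xi}\,d\sigma(\xi) = \Omega_n(r\|u\|).
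\end{equation}
In particular, $\Omega_n$ is continuous and $|\Omega_n| \leq 1$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
It suffices to prove the bound with $z_0+\varepsilon$ in place of
$z_0$ for every $\varepsilon>0$, so we may assume that
$z \geq \varepsilon$. Put
\[
C = [-1/2,1/2]^n, \qquad s = 1/(2T), \qquad B = C \cap sA.
\]
Then $\vol B$ is the quotient in~\eqref{eq:density}, and $B$ avoids
$sd_1$, \dots,~$sd_N$.

For $E=F=B$, the left side of~\eqref{eq:plancherel} is $\vol B$ if
$y=0$, and is zero if $\|y\|=sd_k$. Averaging over these spheres by
Fubini's theorem and~\eqref{eq:sphere}, and summing with coefficients
$z_0$, \dots,~$z_N$, we get
\begin{equation}
\label{eq:energy}
\int |\widehat{1_B}(u)|^2\, z(s\|u\|)\,du = z_0 \vol B.
\end{equation}
(This also holds with a small ball in place of $B$, so $z_0>0$.) Since
$B \subseteq C$, formula~\eqref{eq:plancherel}, the Cauchy--Schwarz
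inequality, and~\eqref{eq:energy} give
\begin{equation}
\label{eq:cs}
(\vol B)^2
= \Bigl|\int \widehat{1_B}(u)\,\overline{\widehat{1_C}(u)}\,du\Bigr|^2
\leq z_0 \vol B \int \frac{|\widehat{1_C}(u)|^2}{z(s\|u\|)}\,du.
\end{equation}
Hence $\vol B$ is at most $z_0$ times the last integral. Its integrand
is dominated by $|\widehat{1_C}|^2/\varepsilon$, and
$\int|\widehat{1_C}|^2 = \vol C = 1$. So as $T\to\infty$ the integral
tends to $1/z(0)$, and $\odelta(A) \leq z_0/z(0) \leq z_0$.
\end{proof}

\section{Sets avoiding one distance}
\label{sec:one}

The numerical bounds for the unit distance in~\cite{OV} rest on a
stronger form of Theorem~\ref{th:main}, with extra inequalities coming
from regular simplices. Other configurations were introduced
in~\cite{BPT}. The proof above covers these too, because
\eqref{eq:energy} is needed only as an upper bound.

\begin{theorem}[\cite{OV,BPT}]
\label{th:extra}
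Let $V \subseteq \R^n$ be a finite set in which every subset avoiding
the distance~$1$ has at most $\alpha$ points. Let $z_0$, $z_1$, and
$z_c \geq 0$ be real numbers such that
\[
z(t) = z_0 + z_1\Omega_n(t) + z_c\sum_{v\in V}\Omega_n(t\|v\|)
\]
is nonnegative on $[0,\infty)$ and $z(0)\geq 1$. Then
$\odelta(A) \leq z_0+\alpha z_c$ for every measurable set
$A\subseteq\R^n$ avoiding the distance~$1$.
\end{theorem}

\begin{proof}
Again assume $z \geq \varepsilon$, and take $C$, $s$, and $B$ as
before. For any $x \in \R^n$ and any orthogonal matrix $R$, at most
$\alpha$ of the points $x+sRv$ with $v\in V$ lie in~$B$. Integration
over $x \in B$ gives
\[
\sum_{v\in V}\vol((B-sRv)\cap B) \leq \alpha\vol B.
\]
Average over $R$ with respect to the Haar probability measure, under
which $Rv$ is uniform on the sphere of radius~$\|v\|$.
By~\eqref{eq:plancherel} and~\eqref{eq:sphere} we obtain, in place
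of~\eqref{eq:energy},
\[
\int |\widehat{1_B}(u)|^2\,z(s\|u\|)\,du \leq (z_0+\alpha z_c)\vol B.
\]
The rest of the proof is unchanged, with $z_0+\alpha z_c$ for~$z_0$.
\end{proof}

Several configurations, each with its own nonnegative coefficient, are
treated by adding their inequalities.

\section{Sets avoiding many distances}
\label{sec:many}

The proof in Section~\ref{sec:main} uses neither a bound on the
distances nor the shape of the cube. It therefore gives the following
inequality, in which no limit is taken and nothing is assumed about
the boundary of the window~$W$.

\begin{theorem}
\label{th:window}
Let $A\subseteq\R^n$ be measurable and avoid the positive distances
$d_1$, $d_2$,~\dots. Let $z_0$, $z_1$,~\dots\ be real numbers with
$\sum_k|z_k|<\infty$, and suppose that
$z(t) = z_0+\sum_{k\geq1}z_k\Omega_n(td_k)$ has a positive lower bound
on $[0,\infty)$. Then every measurable set $W$ of finite volume
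satisfies
\[
\vol(A\cap W) \leq z_0\int\frac{|\widehat{1_W}(u)|^2}{z(\|u\|)}\,du.
\]
\end{theorem}

\begin{proof}
Take $s=1$ and $B=A\cap W$. The series for $z$ converges uniformly and
$|\widehat{1_B}|^2$ is integrable, so~\eqref{eq:energy} follows by
termwise integration. It also holds for a small ball if
$\inf_k d_k>0$. In general, a small ball together with a truncation of
the series shows that $z_0 \geq 0$: for large $N$ the $N$-th partial
sum is still positive, so the argument of Section~\ref{sec:main}
applies to it. Now use~\eqref{eq:cs} with $W$ in place of~$C$.
\end{proof}

\end{document}
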